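\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\jv}[1]{\mathtt{#1}}
\newcommand{\In}{\kw{In}}
\newcommand{\Out}{\kw{Out}}
\newcommand{\Inv}{\kw{Inv}}
\newcommand{\PT}{\jv{PointsTo}}
\newcommand{\st}{\kw{st}}
\newcommand{\hc}{\mathit{hc}}
\newcommand{\Ex}{\mathcal{E}_\omega}
\newcommand{\Upd}{\mathcal{U}}
\newcommand{\vs}{\Rrightarrow}
\newcommand{\wand}{\mathbin{-\!\!*}}
\newcommand{\tr}[3]{\{#1\}\ #2\ \{#3\}}

\title{A Complete Permission-Based Separation Logic for\\ Multithreaded Java Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amighi, Haack, Huisman and Hurlin gave a permission-based separation logic for
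Java-like programs with dynamic threads and reentrant monitors. They proved
that it accepts only safe programs, that is, programs without data races, null
errors, monitor errors or failing assertions. This paper obtains the converse
while keeping the defining restriction of their logic: permissions change hands
only when threads synchronize.

We let resource invariants depend on synchronization histories, and add one
prophecy variable that predicts the order of synchronizations. The resulting
logic verifies a program if and only if the program is safe, relative to
arithmetic. It needs neither shared invariants nor user-defined auxiliary state.

The prophecy cannot be traded for auxiliary state. Without it, even with
auxiliary state from an arbitrary partial commutative monoid, the verifiable
programs are exactly the safe programs that have what we call a permission
strategy. A safe program with two threads and one monitor has no such strategy.
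Moreover, no prophecy variable with finitely many values yields a complete logic.
\end{abstract}

\section{Introduction}

\subsection{Motivation and Context}

Concurrent separation logic~\cite{OHearn,Brookes} verifies each thread against
the part of the heap that the thread has permission to access. Amighi, Haack,
Huisman and Hurlin~\cite{AHHH} combined it with fractional
permissions~\cite{Boyland} and adapted it to a Java-like language with reentrant
monitors, wait/notify, and threads that may be joined many times. Their main
result is a preservation theorem. It implies that verified programs have no data
races, null errors, monitor errors or failing assertions. They point out that
their logic is not complete.

For programs without a heap, Owicki~\cite{Owicki} showed that auxiliary
variables which record the past suffice for completeness, and one might expect
the same here. Completeness has recently been proved for logics based on
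Iris~\cite{Hostert}. However, Iris has shared invariants that any thread may
open at any atomic step, so a permission can pass between threads that do not
synchronize. The logic of~\cite{AHHH} has no such rule. This paper determines
what can be proved without it.

\subsection{Permission Transfer Informally}\label{sec:informal}

Consider the following program $P_1$, in which \texttt{taken} is initially false.
\begin{verbatim}
  class Worker extends Thread {
    bool taken; int data;
    void claim() { this.lock(); b = this.taken; this.taken = true;
                   this.unlock(); if (!b) this.data = 2; }
    void run()   { this.claim(); }
  }
  main: w = new Worker; w.lock(); w.unlock();
        w.data = 1; w.fork(); w.claim();
\end{verbatim}
The two threads compete for the monitor, and only the winner writes to
\texttt{data}. So there is no data race. Now follow the permission for
\texttt{data}. Just before the fork, the main thread has all of it, and the
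monitor has none. At the fork, the main thread must decide how much to hand
over. Whichever thread later wins needs the whole permission, and cannot get
anything from the loser. No knowledge of the past helps with this decision.
Knowing the order in which the threads will enter the monitor settles it at once.

We show that this is the only kind of obstacle, and that predicting the order
of synchronizations always removes it.

\subsection{Contributions}

We prove three results about one proof system, which has optional auxiliary
state and an optional prophecy variable.
\begin{enumerate}
\item \emph{Completeness} (Theorem~\ref{thm:main}). If the prophecy variable
  predicts the order of synchronizations, then a program is verified if and
  only if it is safe. No user-defined auxiliary state is needed, and all
  assertions can be taken from a first-order fragment without magic wand.
\item \emph{The exact reach of auxiliary state} (Theorem~\ref{thm:exact}). With
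  any other amount of prophecy, including none, a program is verified if and
  only if it is safe and has a permission strategy for each value of the
  prophecy variable. Strategies mention neither assertions nor fractions.
\item \emph{Necessity of prophecy} (Theorem~\ref{thm:lower}). The program $P_1$
  cannot be verified without prophecy, whatever auxiliary state and assertions
  are used. Its iteration cannot be verified with any finite-valued prophecy.
\end{enumerate}
Soundness and the converse together replace the one-way implication
of~\cite{AHHH} by an equivalence. In particular, the non-aliasing precondition
of the rule for initial lock entry, which~\cite{AHHH} identifies as a potential
difficulty, can always be established.

The proof system is not literally that of~\cite{AHHH}. The rules for heap
access are unchanged. Resource invariants receive the synchronization history as
a parameter and are established at allocation. Fork and join are governed by
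invariants of the same kind, in place of join tickets. Entailment is semantic,
as usual for relative completeness~\cite{Cook}.

\subsection{Earlier Papers and Overview}

We start from the language and rules of~\cite{AHHH}, but use none of its
theorems. Section~\ref{sec:lang} presents the language, and
Section~\ref{sec:logic} presents the logic and proves it sound.
Section~\ref{sec:history} characterizes the verifiable programs and shows that
prophecy is necessary. Section~\ref{sec:prophecy} shows that it is sufficient.
Sections~\ref{sec:related} and~\ref{sec:concl} discuss related work and conclude.

\section{The Java-like Language}\label{sec:lang}

\subsection{Syntax}

A program consists of a main command and a finite class table. The table gives
each class $C$ its fields, their default values, and the bodies
$\kw{body}(C,m)$ of its methods, inherited ones included. Types play no role and
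are erased. Values are integers, Booleans, $\jv{null}$ and objects.
\[
\begin{array}{rcl}
\hc &::=& x=E \mid \jv{assert}\ E \mid x=y.f \mid y.f=E \mid x=\jv{new}\ C
          \mid y.\jv{fork}() \mid y.\jv{join}() \mid y.\jv{lock}()\\
    &\mid& y.\jv{unlock}() \mid y.\jv{notify}() \mid y.\jv{notifyAll}()
          \mid y.\jv{suspend}() \mid y.\jv{resume}()\\
c &::=& \hc \mid \jv{skip} \mid c;c \mid \jv{if}\,(E)\ c\ \jv{else}\ c
        \mid \jv{while}\,(E)\ c \mid x=y.m(\bar E)
\end{array}
\]
The call $y.\jv{wait}()$ abbreviates $y.\jv{suspend}();y.\jv{resume}()$.
Expressions $E$ are built from local variables, constants other than objects,
and total computable operators with integer or Boolean results. Operators may
compare objects and test their classes, but cannot inspect them otherwise.
Asserted conditions are expressions, whereas~\cite{AHHH} also allows resource
formulas. A method returns the final value of its variable $\jv{result}$.

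\subsection{Operational Semantics}

\paragraph{Threads.}
A thread is identified by an object or by the special name $\kw{main}$. Its
local state is a pair $(K,s)$. The \emph{continuation} $K$ is a list of commands
and return marks $\kw{ret}(x,s_0)$. The \emph{stack} $s$ gives values to the
program variables and to four \emph{thread variables}, which programs cannot
mention:
\begin{itemize}
\item $\kw{me}$, the identifier of the thread;
\item $\kw{cnt}$, a counter;
\item $\kw{held}$, which maps each object locked by the thread to a reentrancy
  level and a history;
\item $\kw{lvl}$, the reentrancy level saved by the last $\jv{suspend}$.
\end{itemize}
Thread $t$ starts in $(\kw{code}(t),s_t)$. Here $\kw{code}(t)$ is the main
command or the body of $t$'s $\jv{run}$ method. The stack $s_t$ has $\kw{me}=t$,
$\kw{cnt}=0$, $\kw{held}=\emptyset$, $\kw{lvl}=1$, and $\jv{this}=t$ unless
$t=\kw{main}$. Other variables are $\jv{null}$.

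An object of class $C$ created by $t$ with counter value $k$ is named $(t,k,C)$.
Programs cannot observe names, so any other allocator gives the same executions
up to renaming.

\paragraph{Gates and holders.}
Synchronization is described by \emph{gates}. The gate $\kw{mon}(u)$ is present
while the monitor of $u$ is free. The gate $\kw{start}(u)$ is present from the
allocation of $u$ until $u$ is forked. The gate $\kw{end}(u)$ is present once
thread $u$ has terminated. The local state of a gate is its \emph{history}, a
list of events.

The \emph{holders} of a state are its running threads and its present gates. A
state consists of a heap, which maps allocated locations $u.f$ to values, and a
local state for each holder. Initially the heap is empty and $\kw{main}$ is the
only holder.

\paragraph{Steps.}
A \emph{control step} changes only the local state of the moving thread. It
drops a leading $\jv{skip}$, replaces $c_1;c_2$ by $c_1\cdot c_2$, selects a
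branch, unrolls or leaves a loop, or performs a call or a return:
\[
\begin{array}{rcl}
((x=y.m(\bar E))\cdot K,\ s) &\to&
  (\kw{body}(C,m)\cdot\kw{ret}(x,s)\cdot K,\ \kw{in}(s)),\\
(\kw{ret}(x,s)\cdot K,\ s_1) &\to& (K,\ \kw{out}(s,s_1)).
\end{array}
\]
Here $C$ is the class of $s(y)$. The stack $\kw{in}(s)$ binds $\jv{this}$ and the
parameters, sets other program variables to $\jv{null}$, and keeps the thread
variables. The stack $\kw{out}(s,s_1)$ is $s$ with $x$ set to
$s_1(\jv{result})$ and with the thread variables of $s_1$.

Table~\ref{tab:steps} gives the steps for head commands $\hc$. A step may
\emph{take} a gate, which removes it, and may \emph{give} holders, which adds
them. It blocks while the gate to be taken is absent. Each take and each
allocation also increments $\kw{cnt}$. A take is identified by its \emph{stamp}
$\tau=(\kw{me},\kw{cnt})$, and $\kw{tk}(h)$ denotes the list of stamps in history
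$h$. Finally, a thread $t$ with empty continuation makes an \emph{exit step},
which removes $t$ and gives $\kw{end}(t)$ with the empty history $\epsilon$.

\begin{table}[t]
\centering\small
\begin{tabular}{lllll}
command & heap & takes & gives & stack\\ \hline
$x=E$ & & & & $x:=E$\\
$\jv{assert}\ E$ & & & & \\
$x=y.f$ & reads $v$ from $u.f$ & & & $x:=v$\\
$y.f=E$ & writes $E$ to $u.f$ & & & \\
$x=\jv{new}\ C$ & allocates $o$ & & $\kw{mon}(o),\kw{start}(o):\epsilon$ & $x:=o$\\
$\jv{lock}$, $u$ not held & & $\kw{mon}(u):h$ & & $\kw{held}(u):=(1,h\tau)$\\
$\jv{lock}$, $u$ held & & & & $\kw{held}(u):=(k+1,h_u)$\\
$\jv{unlock}$, $k>1$ & & & & $\kw{held}(u):=(k-1,h_u)$\\
$\jv{unlock}$, $k=1$ & & & $\kw{mon}(u):h_u$ & drop $u$ from $\kw{held}$\\
$\jv{notify}$, $\jv{notifyAll}$ & & & & append the event to $h_u$\\
$\jv{suspend}$ & & & $\kw{mon}(u):h_u\,\kw{wait}(t)$ & $\kw{lvl}:=k$, drop $u$\\
$\jv{resume}$ & & $\kw{mon}(u):h$ & & $\kw{held}(u):=(\kw{lvl},h\tau)$\\
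$\jv{fork}$ & & $\kw{start}(u):h$ & $u:(\kw{code}(u),s_u)$ & \\
$\jv{join}$ & & $\kw{end}(u):h$ & $\kw{end}(u):h\tau$ & \\ \hline
\end{tabular}
\caption{Head commands of thread $t$. Here $u=s(y)$, $o=(t,\kw{cnt},C)$, and
$(k,h_u)=\kw{held}(u)$ if $u$ is held. Holders are shown with their local
states. A $\jv{resume}$ also blocks unless $\kw{Wake}(h,t)$.}
\label{tab:steps}
\end{table}

As in~\cite{AHHH}, a second fork of the same object blocks, and so does a join
of a thread that has not been started. The predicate $\kw{Wake}$ may be any
decidable predicate. Making it always true models Java's spurious wake-ups.
In~\cite{AHHH}, a notifier chooses whom to wake and may wake nobody. This is
modelled by postponing the choice. Let $\kw{Wake}(h,t)$ say that the resumed
waits in $h$, and the pending wait of $t$, can each be matched with a
notification lying between that wait and its resumption, using no $\jv{notify}$
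event twice.

For a step $e$, let $\In(e)$ consist of the moving thread and the gate it takes,
if any. Let $\Out(e)$ consist of the holders it gives and, unless it exits, the
moving thread. The step \emph{involves} the members of $\In(e)\cup\Out(e)$.
Whether a thread can move depends only on the local states of $\In(e)$. Its step
is determined by these and by the value read, if any. An \emph{execution} $\rho$
is a finite sequence of steps from the initial state.

\begin{lem}\label{lem:basic}
In every reachable state, all objects stored in fields or program variables are
allocated. A monitor is held by at most one thread, and its gate is then absent.
For every step $e$, no member of $\Out(e)\setminus\In(e)$ is a holder before $e$.
No two takes in an execution have the same stamp.
\end{lem}
\begin{proof}
By induction on the execution. Each gate $\kw{start}(u)$ is given once, so each
thread starts and exits at most once. New names and stamps are therefore fresh,
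because $\kw{cnt}$ increases whenever it is used. An object enters $\kw{held}$
exactly when its monitor gate is taken, and leaves when that gate is given back.
\end{proof}

\paragraph{Safety.}
Let $i$ be the first item of a continuation. The condition $\kw{ok}(i,s)$ fails
in three cases:
\begin{itemize}
\item $i$ asserts a condition that is not true;
\item the receiver of $i$ is not an object, or lacks the required field or
  method ($\jv{run}$, for a fork);
\item $i$ unlocks, notifies or suspends on an object that the thread does not hold.
\end{itemize}
In these cases the thread is \emph{faulty} and cannot move. A state has a
\emph{data race} if two threads are about to access the same location and at
least one of them writes. A program is \emph{safe} if no reachable state has a
faulty thread or a data race.

\section{Separation Logic with Prophecy}\label{sec:logic}

\subsection{Prophecy Schemes}

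A \emph{table} maps each gate to a repetition-free list of stamps, with only
finitely many lists nonempty. A \emph{prophecy scheme} is a decidable set
$\Omega$ with a decidable relation $\omega\triangleright(g,w)$ between elements
of $\Omega$, gates, and lists of stamps. We require that for every table $T$,
some $\omega$ satisfies $\omega\triangleright(g,w)$ for all $g$ and all nonempty
prefixes $w$ of $T(g)$. There are two main examples.
\begin{itemize}
\item \emph{No prophecy}: $\Omega$ is a singleton and $\triangleright$ always holds.
\item \emph{Full prophecy}: $\Omega$ is the set of tables, and
  $\omega\triangleright(g,w)$ means that $w$ is a prefix of $\omega(g)$.
\end{itemize}
A step that takes $g$ with history $h$ and stamp $\tau$ is \emph{allowed} by
$\omega$ if $\omega\triangleright(g,\kw{tk}(h)\tau)$. Other steps are always
allowed. Let $\Ex$ be the set of executions whose steps are all allowed by
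$\omega$. By Lemma~\ref{lem:basic}, the takes of an execution form a table. Hence
every execution belongs to some $\Ex$.

\subsection{Validity of Resource Formulas}

Auxiliary state is drawn from a countable partial commutative monoid $M$, which
may depend on the program and on $\omega$. The one-element monoid means that
there is no auxiliary state. A \emph{resource} is a pair $(\phi,\gamma)$, where
$\gamma\in M$ and the \emph{heap part} $\phi$ maps finitely many locations to a
dyadic share in $(0,1]$ and a value. Resources are multiplied componentwise.
Heap parts are compatible if they agree on values and their shares sum to at
most $1$, and their product adds the shares.

An \emph{assertion} assigns a set of resources to each stack and each valuation
of the logical variables. This set must be closed under extension of resources.
An assertion is \emph{rigid} if it does not depend on the stack. The term $\st$
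denotes the current stack. The logical variable $\omega$ ranges over $\Omega$
and is never quantified.

The connectives $*$, $\wand$, $\vee$ and $\exists$ have their usual meaning. A
pure formula $\varphi$ holds of all resources or of none. The formula
$\PT(l,\pi,v)$ says that $l$ has value $v$ and share at least $\pi>0$. The formula
$\kw{Aux}(\gamma)$ says that the auxiliary part extends $\gamma$.

Soundness will hold for arbitrary assertions. For completeness, the
\emph{elementary} ones suffice:
\[
F ::= \varphi \mid \PT(l,\pi,v)\mid \kw{Aux}(\gamma)\mid F*F\mid F\vee F\mid
      \exists\alpha.F\mid \circledast_{\alpha\in z}F .
\]
Here $z$ is a finite set, finite data are coded as numbers, and $M$, $\varphi$
and all terms must be \emph{arithmetical}, that is, definable in first-order
arithmetic.

\paragraph{Updates.}
For a set $P$ of resources, $(\phi,\gamma)\in\Upd P$ means that for every
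$\gamma_f$ compatible with $\gamma$, there is $\gamma'$ compatible with
$\gamma_f$ such that $(\phi,\gamma')\in P$. The operator $\Upd$ is monotone, and
directly from its definition,
\begin{equation}\label{eq:upd}
P\subseteq\Upd P=\Upd\Upd P,\qquad (\Upd P)*R\subseteq\Upd(P*R).
\end{equation}
We write $F\vs G$ if $F\subseteq\Upd G$ for all stacks and valuations. Without
auxiliary state, this is plain entailment. For elementary $F$ and $G$, it is a
sentence of arithmetic. Updates never change heap permissions.

\subsection{Hoare Triples}

A \emph{specification} consists of a resource invariant $\Inv(g,h)$ for gates, a
precondition $\kw{preFork}(t)$ for threads, and contracts $\kw{Pre}_m(s,\alpha)$
and $\kw{Post}_m(s,\alpha)$ for methods. All are rigid and depend only on their
parameters and on $\omega$. The monitor invariant and the predicate
$\jv{postJoin}$ of~\cite{AHHH} correspond to $\Inv(\kw{mon}(u),h)$ and
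$\Inv(\kw{end}(u),h)$.

For a head command run from stack $s$, Table~\ref{tab:steps} determines the next
stack $s'$ and three rigid assertions. They may mention logical variables $\pi$,
$v$ and $h$. For $\jv{lock}$ and $\jv{unlock}$, they are defined by cases on $s$.
\begin{itemize}
\item $A$ is what the command \emph{needs}: $\PT(u.f,\pi,v)$ for a read,
  $\PT(u.f,1,v)$ for a write, and $\jv{true}$ otherwise.
\item $B$ is what it \emph{receives}. For a read this is $A$, and for a write it
  is $\PT(u.f,1,E)$. For an allocation it is full permission for the new fields,
  with their default values. For a take of $g$ it is
  $\Inv(g,h)*\omega\triangleright(g,\kw{tk}(h)\tau)$, together with
  $\kw{Wake}(h,t)$ in the case of $\jv{resume}$. Otherwise it is $\jv{true}$.
\item $D$ is what it \emph{deposits}: the $*$-conjunction of $\Inv(g,h')$ for
  each gate $g$ given with history $h'$, and of $\kw{preFork}(u)$ if thread $u$
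  is given.
\end{itemize}
The rules are as follows.
\begin{gather*}
\frac{F*B\vs D*G[s'/\st]\qquad F\text{ rigid}\qquad h\text{ not free in }F,G}
     {\tr{\st=s*\kw{ok}(\hc,s)*A*F}{\hc}{G}}\ \text{(Head)}\\[1ex]
\begin{array}{c}
\{\st=s*\kw{ok}(x=y.m(\bar E),s)*\kw{Pre}_m(\kw{in}(s),\alpha)\}\\
x=y.m(\bar E)\\
\{\exists s_1.\ \st=\kw{out}(s,s_1)*\kw{Post}_m(s_1,\alpha)\}
\end{array}\ \text{(Call)}\\[1ex]
\tr{F}{\jv{skip}}{F}\ \text{(Skip)}\qquad
\frac{\tr{F}{c_1}{F'}\quad\tr{F'}{c_2}{G}}{\tr{F}{c_1;c_2}{G}}\ \text{(Seq)}\\[1ex]
\frac{\tr{F*E}{c_1}{G}\quad\tr{F*\neg E}{c_2}{G}}
     {\tr{F}{\jv{if}\,(E)\ c_1\ \jv{else}\ c_2}{G}}\ \text{(If)}\qquad
\frac{\tr{F*E}{c}{F}}{\tr{F}{\jv{while}\,(E)\ c}{F*\neg E}}\ \text{(While)}\\[1ex]
\frac{\tr{F}{c}{G}\quad R\text{ rigid}}{\tr{F*R}{c}{G*R}}\ \text{(Frame)}\qquad
\frac{\tr{F}{c}{G}\quad\alpha\text{ not free in }G}{\tr{\exists\alpha.F}{c}{G}}\ \text{(Exists)}\\[1ex]
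\frac{F\vs F'\quad\tr{F'}{c}{G'}\quad G'\vs G}{\tr{F}{c}{G}}\ \text{(Consequence)}
\end{gather*}
In (Call), $\alpha$ may be any term that mentions neither $\st$ nor $s_1$.

Rule (Head) collects the familiar axioms. When $D$ is $\jv{true}$, it gives
$\tr{\st=s*\kw{ok}*A}{\hc}{\exists h.\,\st=s'*B}$, which covers field access,
initial entry and reentry. When $B$ is $\jv{true}$, taking $F=D$ gives the usual
rule for unlocking. The prophecy enters only through $B$: after a take, the
thread may assume that $\omega$ predicted it.

\subsection{Verified Programs}

A program is \emph{verified} under a scheme if there are a monoid and a
specification with the following properties.
\begin{enumerate}
\item[(V1)] For every method $m$ of every class $C$, we can derive
\[\tr{C\ \jv{classof}\ \jv{this}*\kw{Pre}_m(\st,\alpha)}{\kw{body}(C,m)}{\kw{Post}_m(\st,\alpha)}.\]
\item[(V2)] If $c$ is the main command or the body of a $\jv{run}$ method, we can derive
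\[\tr{\kw{code}(t)=c*\st=s_t*\kw{preFork}(t)}{c}{\Inv(\kw{end}(\kw{me}),\epsilon)}.\]
\item[(V3)] For each $\omega$, some resource with empty heap part satisfies
  $\kw{preFork}(\kw{main})$.
\end{enumerate}

\paragraph{Meaning of triples.}
Fix a verified program and a value $\omega$. For a family $X(K,s)$ of
extension-closed sets of resources, define
\[
\Psi X(K,s)=
\begin{cases}
\Inv(\kw{end}(s(\kw{me})),\epsilon) & \text{if $K$ is empty},\\
\emptyset & \text{if $(K,s)$ is faulty},\\
X(K',s') & \text{if $(K,s)\to(K',s')$ is a control step},\\
\bigcup_{\pi,v}\ A*\bigcap_h\bigl(B\wand\Upd(D*X(K',s'))\bigr)
  & \text{otherwise, where $K=\hc\cdot K'$}.
\end{cases}
\]
For ordinals $\beta$, put $W_\beta=\bigcap_{\delta<\beta}\Upd\Psi W_\delta$, so
that $W_0$ contains all resources. This sequence decreases, and
$\Upd W_\beta=W_\beta$ by~\eqref{eq:upd}. Since $\Psi$ is monotone, the sequence
becomes constant at a family $W$ with $W=\Upd\Psi W$.

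\begin{lem}\label{lem:valid}
Let $\tr{F}{c}{G}$ be derivable. For every ordinal $\beta$, valuation,
continuation $K$ and extension-closed set $R$: if $G(s)*R\subseteq W_\beta(K,s)$
for all $s$, then $F(s)*R\subseteq W_\beta(c\cdot K,s)$ for all $s$.
\end{lem}
\begin{proof}
We use induction on $\beta$ and, inside it, on the derivation. The three
structural rules follow from the inner hypothesis. For (Frame), absorb the frame
into $R$. For (Exists), change the valuation. For (Consequence),
use~\eqref{eq:upd} and $\Upd W_\beta=W_\beta$.

For the other rules, it suffices to show
$F(s)*R\subseteq\Psi W_\delta(c\cdot K,s)$ for each $\delta<\beta$. The
assumption on $G$ also holds at $\delta$, and the outer hypothesis gives the
lemma at $\delta$ for all derivable triples. This settles (Skip), (Seq) and (If).
For (While) with a true condition, apply the outer hypothesis first to the loop
and then to its body. With a false condition, use the assumption on $G$.

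For (Call), the assumption gives
$\kw{Post}_m(s_1,\alpha)*R\subseteq W_\beta(K,\kw{out}(s,s_1))$. This set is
contained in $W_\delta(\kw{ret}(x,s)\cdot K,s_1)$, because a return is a control
step. Now apply the outer hypothesis to (V1).

For (Head), let $F$ be the assertion in the premise. For every $h$, the premise
and~\eqref{eq:upd} give
\[F*R*B\subseteq\Upd(D*G(s')*R)\subseteq\Upd(D*W_\delta(K,s')).\]
Hence $A*F*R\subseteq\Psi W_\delta(\hc\cdot K,s)$.
\end{proof}

Applying the lemma to (V2), with $K$ empty and $\beta$ large, gives
\begin{equation}\label{eq:fork}
\kw{preFork}(t)\subseteq W(\kw{code}(t),s_t).
\end{equation}

\paragraph{Soundness.}
A \emph{distribution} for a state assigns a resource $r_a$ to each holder $a$,
subject to three conditions. The product of all $r_a$ is defined, and its heap
part is the current heap with share $1$ everywhere. A thread in local state
$(K,s)$ has a resource in $W(K,s)$. A gate $g$ with history $h$ has a resource in
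$\Inv(g,h)$. The initial state has a distribution, by (V3) and~\eqref{eq:fork}.

\begin{thm}[Preservation]\label{thm:pres}
Suppose that a reachable state has a distribution. Then no thread is faulty, a
thread about to read a location has a positive share of it, and a thread about
to write has share $1$. After any step $e$ allowed by $\omega$, there is a
distribution in which the holders not involved in $e$ keep their resources.
\end{thm}
\begin{proof}
Consider a thread $t$ in local state $(K,s)$. Since $W=\Upd\Psi W$, we can change
the auxiliary part of $r_t$ so that $r_t\in\Psi W(K,s)$ and $r_t$ remains
compatible with the product of the other resources. In particular, $t$ is not
faulty. For a control step, $t$ keeps $r_t$. For an exit step, $\kw{end}(t)$
receives it.

For a head command, $r_t=r_A\cdot r_0$, where $r_A\in A$ for some $\pi$ and $v$,
and $r_0\in B\wand\Upd(D*W(K',s'))$ for all $h$. This gives the claims about
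shares. It also shows that $v$ is the current value of an accessed location.

Obtain $r_B$ from $r_A$ by performing the write, adding the new fields with share
$1$, or multiplying by the resource of the gate taken, as applicable. Let $h$ be
the history of that gate, if any. Since $e$ is possible and allowed, $r_B\in B$.
No other resource has a share of a written or new location. So $r_0\cdot r_B$ is
defined, is compatible with the product of the uninvolved resources, and lies in
$\Upd(D*W(K',s'))$. Update its auxiliary part against that product, and split the
result among $t$ and the holders given. A new thread is covered
by~\eqref{eq:fork}.
\end{proof}

The theorem yields more than safety, because it constrains how permissions move.
The next definition records who holds a positive share of each location.

\begin{defn}
A \emph{permission strategy} for $\omega$ assigns a nonempty set $S_\rho(l)$ of
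holders to each $\rho\in\Ex$ and each location $l$ allocated in $\rho$. For every
$\rho e\in\Ex$, with moving thread $t$, the following must hold.
\begin{enumerate}
\item[(S1)] If $e$ allocates $l$, then $S_{\rho e}(l)\subseteq\Out(e)$. If $l$ was
  allocated earlier, then
  $S_\rho(l)\setminus\In(e)=S_{\rho e}(l)\setminus\Out(e)$, and $S_\rho(l)$ meets
  $\In(e)$ if and only if $S_{\rho e}(l)$ meets $\Out(e)$.
\item[(S2)] If $e$ reads $l$, then $t\in S_\rho(l)$. If $e$ writes $l$, then
  $S_\rho(l)=\{t\}$.
\end{enumerate}
\end{defn}

A strategy may inspect the whole execution so far. Of the future, it knows only
$\omega$.

\begin{cor}[Soundness]\label{cor:sound}
A verified program is safe and has a permission strategy for every
$\omega\in\Omega$.
\end{cor}
\begin{proof}
Using Theorem~\ref{thm:pres}, choose a distribution for each $\rho\in\Ex$ by
recursion on $\rho$. Let $S_\rho(l)$ be the set of holders with a positive share
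of $l$. Shares sum to $1$ and uninvolved holders keep theirs, which gives (S1)
and (S2). The final state of $\rho$ has no faulty thread. It has no data race
either, since the shares of the racing threads would sum to more than $1$.
Finally, every execution lies in some $\Ex$.
\end{proof}

\section{Completeness with Auxiliary State}\label{sec:history}

\subsection{From Strategies to Derivations}

Fix a scheme, a safe program, and a permission strategy for each $\omega$. We
leave the dependence on $\omega$ implicit.

\paragraph{Shares.}
We first turn the sets $S_\rho(l)$ into fractions. At a step $e$, pool the shares
of $l$ held by $\In(e)$, or take share $1$ if $e$ allocates $l$. Divide the pool
among $S_{\rho e}(l)\cap\Out(e)$, which has at most three members. Use the
proportions $(1)$, $(\frac12,\frac12)$ or $(\frac12,\frac14,\frac14)$, in a fixed
order of holders. By (S1), the shares of $l$ sum to $1$ and are positive exactly
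on $S_\rho(l)$.

Let $\kw{cells}(\rho,a)$ be the heap part that consists of $a$'s shares after
$\rho$, with the current values. We use the same notation for the corresponding
$\circledast$-conjunction of $\PT$ formulas. For $\rho e\in\Ex$, the construction
and (S2) give two facts.
\begin{enumerate}
\item[(C1)] If $e$ does not involve $a$, then $\kw{cells}(\rho e,a)=\kw{cells}(\rho,a)$.
\item[(C2)] The product of $\kw{cells}(\rho e,b)$ over $b\in\Out(e)$ arises from
  the product of $\kw{cells}(\rho,a)$ over $a\in\In(e)$ by performing the write
  or allocation of $e$, if any.
\end{enumerate}

\paragraph{Tokens.}
Each holder will assert that it occurs in some execution. When a thread takes a
gate, two such executions must be merged into one. A \emph{token system} gives an
element $\kw{tok}(a,\rho)\in M$ for each $\rho\in\Ex$ and each holder $a$ after
$\rho$, with the following property.
\begin{enumerate}
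\item[(M)] Let $I$ consist of a thread $t$ and the gate taken by its next step,
  if any. Let each $a\in I$ be a holder after some $\rho_a\in\Ex$. Suppose that,
  in these local states, the step of $t$ is possible and allowed. Let $\gamma_f$
  be compatible with $\prod_{a\in I}\kw{tok}(a,\rho_a)$. Then there is
  $\rho e\in\Ex$ with $\In(e)=I$ such that:
  \begin{itemize}
  \item each $a\in I$ has the same local state and cells after $\rho$ as after $\rho_a$;
  \item $\prod_{b\in\Out(e)}\kw{tok}(b,\rho e)$ is defined and compatible with $\gamma_f$.
  \end{itemize}
\end{enumerate}

\begin{lem}\label{lem:derive}
If there is a token system, then the program is verified with monoid $M$. If the
strategies, $M$ and $\kw{tok}$ are arithmetical uniformly in $\omega$, then
elementary assertions suffice.
\end{lem}
\begin{proof}
For a holder $a$ and a local state $\ell$, put
\[
\kw{Own}(a,\ell)=\exists\rho.\ (\rho\in\Ex\text{ and $a$ is in $\ell$ after $\rho$})
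  *\kw{Aux}(\kw{tok}(a,\rho))*\kw{cells}(\rho,a).
\]
Write $Z(K,s)=\kw{Own}(s(\kw{me}),(K,s))$, and take the specification
\[
\begin{array}{ll}
\Inv(g,h)=\kw{Own}(g,h), & \kw{Pre}_m(s,\kappa)=Z(\kw{body}(C,m)\cdot\kappa,s),\\
\kw{preFork}(t)=Z(\kw{code}(t),s_t), & \kw{Post}_m(s,\kappa)=Z(\kappa,s),
\end{array}
\]
where $C$ is the class of $s(\jv{this})$. The empty execution gives (V3). Since
the program is safe, $Z(K,s)$ implies that $(K,s)$ is not faulty.

\emph{Single steps.} Suppose $Z(\hc\cdot\kappa,s)$ holds with witness $\rho_t$,
where $t=s(\kw{me})$. If $\hc$ reads or writes, that step extends $\rho_t$ within
$\Ex$. So by (S2), in all cases we can write $\kw{cells}(\rho_t,t)$ as
$A*F_0$, where $\pi$ and $v$ are the share and value of the accessed location, if
any. Let $F$ consist of $F_0$, the token of $t$, and the pure facts about
$\rho_t$, $\pi$ and $v$. We claim that
\begin{equation}\label{eq:head}
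F*B\vs D*Z(\kappa,s').
\end{equation}
If $\hc$ takes a gate $g$, then $B$ supplies a witness $\rho_g$, its token and
cells, and the conditions for the step to be possible and allowed. Thus $F*B$
contains the tokens of all $a\in I$. It also contains their cells, with the write
or allocation performed. Given an auxiliary frame, add to it any unused
auxiliary state of the resource, and apply (M). We obtain $\rho e$ and new tokens
for $\Out(e)$. By (C2), the cells at hand are those of $\Out(e)$ after $\rho e$.
A read in $e$ returns $v$, because the cells of $t$ agree after $\rho$ and
$\rho_t$. So the local states of $\Out(e)$ are those named in $D$ and
$Z(\kappa,s')$. This proves~\eqref{eq:head}.

The same argument, with $I=\{t\}$ and $A=B=\jv{true}$, gives
\begin{equation}\label{eq:control}
Z(K,s)\vs Z(K',s')\quad\text{for control steps},\qquad
Z(\epsilon,s)\vs\Inv(\kw{end}(s(\kw{me})),\epsilon).
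\end{equation}

\emph{Commands.} By induction on $c$, we derive
\begin{equation}\label{eq:mgf}
\tr{Z(c\cdot\kappa,\st)}{c}{Z(\kappa,\st)}
\end{equation}
for every term $\kappa$ that does not mention $\st$. We use (Consequence) freely.
\begin{itemize}
\item For a head command, apply (Head) to~\eqref{eq:head}. Then apply (Exists) to
  $\rho_t$, $\pi$, $v$ and $s$.
\item For $\jv{skip}$ and conditionals, use~\eqref{eq:control}, and the induction
  hypothesis for the branches.
\item For $c_1;c_2$, use~\eqref{eq:control}, then the hypothesis for $c_1$ with
  $c_2\cdot\kappa$, and then the hypothesis for $c_2$ with $\kappa$.
\item For a loop $c$, take the invariant $Z(c\cdot\kappa,\st)$.
  Use~\eqref{eq:control}, and the hypothesis for the body with $c\cdot\kappa$.
\item For a call, use (Call) with $\alpha=\kw{ret}(x,s)\cdot\kappa$.
  Apply~\eqref{eq:control} to the call and to the return, and then (Exists) to $s$.
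\end{itemize}
Now (V1) is~\eqref{eq:mgf} for method bodies, and (V2) follows
from~\eqref{eq:mgf} and~\eqref{eq:control}. Under the definability assumption,
every assertion used is elementary.
\end{proof}

\subsection{Verified Programs}

\begin{thm}[Characterization of Verified Programs]\label{thm:exact}
For every prophecy scheme and every program, the following are equivalent.
\begin{enumerate}
\item The program is verified.
\item The program is verified using only elementary assertions.
\item The program is safe and has a permission strategy for every $\omega\in\Omega$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Corollary~\ref{cor:sound}. Assume (3).

\emph{The strategies can be chosen arithmetical.} A strategy is determined by
choosing the subset $S_{\rho e}(l)\cap\Out(e)$ for each pair $(\rho e,l)$. These
pairs can be enumerated computably, and each has at most eight options. Every
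instance of (S1), of (S2) and of nonemptiness is a decidable condition on
finitely many choices. So strategies are the infinite paths of a finitely
branching tree that is computable from $\omega$. By K\"onig's lemma, a node lies
on an infinite path if and only if it has extensions of every length. Hence the
leftmost path is arithmetical, uniformly in $\omega$.

\emph{There is a token system.} Let $\gamma$ be a finite map from holders to
executions. Call $\rho\in\Ex$ a \emph{witness} for $\gamma$ if, for each $a$ in
its domain, $\gamma(a)$ is a prefix of $\rho$ after which $a$ is a holder, and no
later step of $\rho$ involves $a$. Let $M$ consist of the maps that have a
witness. The product is disjoint union, defined when the union lies in $M$.
Submaps of members of $M$ are in $M$, so this is a partial commutative monoid. It
is arithmetical. Put $\kw{tok}(a,\rho)=\{a\mapsto\rho\}$.

To check (M), let $\rho$ be a witness for
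$\gamma_f\cdot\prod_{a\in I}\kw{tok}(a,\rho_a)$. By (C1), each $a\in I$ has the
same local state and cells after $\rho$ as after $\rho_a$. So $t$ has an allowed
step $e$ after $\rho$, with $\In(e)=I$. The members of the domain of $\gamma_f$
are holders after $\rho$ and lie outside $I$. By Lemma~\ref{lem:basic}, they are
not involved in $e$. Therefore $\rho e$ is a witness for
$\gamma_f\cdot\prod_{b\in\Out(e)}\kw{tok}(b,\rho e)$.

Lemma~\ref{lem:derive} now gives (2).
\end{proof}

\subsection{Example: A Safe Program without a Strategy}

Let $P_1$ be the program of Section~\ref{sec:informal}. Let $P_\infty$ be the
program that repeats the main command of $P_1$ forever.

\begin{thm}[Prophecy is Necessary]\label{thm:lower}
Both programs are safe. For every choice of monoid and assertions, $P_1$ is not
verified without prophecy, and $P_\infty$ is not verified under any scheme with
finite $\Omega$.
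\end{thm}
\begin{proof}
No thread can become faulty, and different rounds use different objects. Within
a round, \texttt{taken} is accessed only under the monitor. The field
\texttt{data} is written once before the fork, and afterwards only by the single
thread that reads \texttt{false}. So both programs are safe.

Suppose the program is verified, and take the strategy for some $\omega$ given
by Corollary~\ref{cor:sound}. Let $\rho\in\Ex$ end with the fork of a worker $w$,
and let $l=w.\jv{data}$. Before the write \texttt{w.data = 1}, (S2) forces the set
for $l$ to be $\{\kw{main}\}$. Until the fork, the main thread makes only control
steps. So by (S1), $S_\rho(l)$ is a nonempty subset of $\{\kw{main},w\}$.

Choose $t\in S_\rho(l)$, and let $t'$ be the other thread. If $t'$ runs alone
after $\rho$, it wins the monitor and writes $l$. None of these steps involves
$t$, so $t$ remains in the set for $l$, which violates (S2) at the write. Hence
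\emph{$\Ex$ cannot contain both of the continuations of $\rho$ in which one
thread runs alone up to its write.} Without prophecy, $\Ex$ contains all
executions, so $P_1$ is not verified.

For $P_\infty$, take any sequence of $n$ winners. Form the execution in which,
after each of the first $n$ forks, the winner completes \texttt{claim} before the
loser moves, and then the loser does so. Two of these $2^n$ executions agree up
to some fork and then have different winners. So no two of them lie in the same
$\Ex$. This gives $|\Omega|\ge 2^n$ for all $n$.
\end{proof}

\paragraph{Remark.}
The proof does not use the initial \texttt{w.lock(); w.unlock()}. We include it
because the rule (Commit) of~\cite{AHHH} lets a thread deposit permissions in a
monitor that has never been entered. Here the monitor is entered before the
write, so admitting such deposits in (S1) would not affect the argument.

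\section{Completeness with Full Prophecy}\label{sec:prophecy}

In this section the program is safe, the scheme is full prophecy, and $\omega$ is
an arbitrary table. The table need not describe any actual execution.

\subsection{The Causal Order}

We name a step by its thread and its position among that thread's steps. A step
$d$ \emph{begins a phase} of each holder in $\Out(d)$. That phase \emph{ends} at
the next step $e$ that has the holder in $\In(e)$, if there is one, and then we
write $d\to e$. The main thread also has an initial phase. Each holder of a state
is in exactly one \emph{current} phase, and its local state is constant during a
phase. The \emph{causal order} $\le$ is the reflexive and transitive closure of
$\to$.

A thread is \emph{enabled} after $\rho\in\Ex$ if it has a step $e$ with
$\rho e\in\Ex$. Two steps \emph{conflict} if they access the same location and at
least one writes. From now on, an allocation counts as a write to each new field.

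\begin{lem}[Commutation]\label{lem:comm}\mbox{}
\begin{enumerate}
\item Suppose two different threads are enabled after $\rho$, with steps $d$ and
  $e$. Then $d$ and $e$ do not conflict and involve disjoint sets of holders.
  Both $\rho de$ and $\rho ed$ lie in $\Ex$, and each step has the same effect in
  both orders.
\item If $\rho de\in\Ex$ and $d\not\to e$, then $d$ and $e$ belong to different
  threads, both enabled after $\rho$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A conflict between two field accesses would be a data race. By
Lemma~\ref{lem:basic}, a location about to be accessed is already allocated, and
different threads allocate different objects. So there is no conflict.

The steps cannot take the same gate, because the table allows only one stamp
after a given history. Thus $\In(d)$ and $\In(e)$ are disjoint. The other
involved holders are absent after $\rho$, so it remains to check that $d$ and $e$
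do not give the same absent holder. A monitor is held by at most one thread. The
gates of a new object, and the end gate of an exiting thread, are particular to
that step. Forking the same thread would mean taking the same gate. So neither
step changes anything on which the other depends.

(2) No member of $\In(e)$ lies in $\Out(d)$. Each is a holder after $d$, so none
is involved in $d$. They were therefore present, in the same local states,
after $\rho$.
\end{proof}

Call two executions \emph{equivalent} if they are related by a sequence of
exchanges as in (1). Equivalent executions have the same final state, the same
steps with the same accesses, the same phases with the same local states, and
the same causal order.

\begin{lem}\label{lem:order}
Conflicting steps of an execution in $\Ex$ are causally ordered.
\end{lem}
\begin{proof}
Any two linear extensions of a finite partial order are related by exchanging
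adjacent incomparable elements. By Lemma~\ref{lem:comm}, every linear extension
of the causal order is therefore an equivalent execution. Two incomparable steps
are adjacent in some linear extension: list the strict predecessors of both
first, and then the two steps. By Lemma~\ref{lem:comm}, they do not conflict.
\end{proof}

Define a finite or infinite run $\Xi$ by always moving the thread that has been
enabled for the longest time, with ties broken in a fixed way. The run stops if
no thread is enabled. It is computable from $\omega$. By Lemma~\ref{lem:comm}, an
enabled thread stays enabled until it moves. Only finitely many threads are ahead
of it, so it eventually moves in $\Xi$. We call this property \emph{fairness}.

\begin{lem}\label{lem:embed}
Every $\rho\in\Ex$ has an extension $\rho\sigma\in\Ex$ that is equivalent to a
finite prefix of $\Xi$.
\end{lem}
\begin{proof}
We use induction on $\rho$; the empty execution is trivial. Let $\rho\sigma$ be
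equivalent to a prefix $\xi$ of $\Xi$, and let $t$ be enabled after $\rho$, with
step $e$. If $t$ does not move in $\sigma$, it is still enabled after
$\rho\sigma$, and hence after $\xi$. By fairness, we can then extend $\sigma$ and
$\xi$ by the steps of $\Xi$ up to and including the next step of $t$.

So we may assume that $t$ moves in $\sigma$. It is enabled at every point before
its first move there. By Lemma~\ref{lem:comm}, that move is $e$ and can be
exchanged to the front of $\sigma$.
\end{proof}

We can thus regard the steps and phases of every $\rho\in\Ex$ as steps and phases
of $\Xi$. The steps of $\rho$ form a set that is downward closed for $\le$.

\subsection{A Strategy for Every Table}

Fix a location $l$ allocated in $\Xi$. By Lemma~\ref{lem:order}, its writes form a
finite or infinite chain $w_0<w_1<\cdots$, where $w_0$ is the allocation. A phase
begun by $d$ \emph{carries $l$ with index $j$} if $w_j\le d$ and one of the
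following holds:
\begin{itemize}
\item $w_j$ is the last write to $l$ in $\Xi$;
\item the phase is ended by a step $e\le w_{j+1}$.
\end{itemize}
Let $S_\rho(l)$ be the set of holders whose current phase after $\rho$ carries $l$.
Informally, the permission spreads along all causal paths from one write to the next.

\begin{lem}\label{lem:strategy}
The sets $S_\rho(l)$ form a permission strategy, which is arithmetical uniformly
in $\omega$. Moreover, $\kw{cells}(\rho,a)$ depends only on the current phase of $a$.
\end{lem}
\begin{proof}
We first make two observations about a step $e$ of $\Xi$.
\begin{enumerate}
\item[(a)] If $w_j\le e$, and $e<w_{j+1}$ or $w_j$ is last, then $e$ begins a phase
  that carries $l$. If $w_j$ is last, take any phase begun by $e$. Otherwise take
  the first phase on a path from $e$ to $w_{j+1}$.
\item[(b)] If $w_j<e$, and $e\le w_{j+1}$ or $w_j$ is last, then $e$ ends a phase
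  that carries $l$. Take the last phase on a path from $w_j$ to $e$.
\end{enumerate}

\emph{Condition (S1).} By downward closure, no current phase carries $l$ before
$w_0$ occurs. By (a), $w_0$ begins a phase that does. Now let $e\ne w_0$. The
phases of uninvolved holders are not affected by $e$. If $e$ ends a carrying
phase with index $j$, then (a) applies, with $j+1$ if $e=w_{j+1}$ and with $j$
otherwise. If $e$ begins a carrying phase with index $j$, then (b) applies, with
$j-1$ if $e=w_j$ and with $j$ otherwise. This proves (S1). By induction, it also
shows that $S_\rho(l)$ is nonempty.

\emph{Condition (S2).} Let $\rho e\in\Ex$, where $e$ is a field access to $l$ by
thread $t$, so that $\In(e)=\{t\}$. If $e$ reads, let $w_j$ be the last write in
$\rho$. By Lemma~\ref{lem:order} and downward closure, $w_j<e$, and $e<w_{j+1}$ if
$w_{j+1}$ exists. So (b) gives $t\in S_\rho(l)$.

Suppose instead that $e=w_{j+1}$. Let $q$ be a current phase after $\rho$ that
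carries $l$ with index $i$. Then $w_i$ occurs in $\rho$, so $i\le j$. Hence $q$ is
ended by a step $e'\le w_{i+1}\le e$. All steps strictly below $e$ occur in
$\rho$, and $e'$ does not. So $e'=e$, and $q$ is the phase of $t$. Thus
$S_\rho(l)=\{t\}$.

\emph{Dependence on phases.} The share of $l$ that a phase receives from a step
$e$ is determined by the shares of the phases that $e$ ends, and by which of the
phases that $e$ begins carry $l$. By induction, it is independent of $\rho$.
While a phase carrying $l$ with index $j$ is current, $w_j$ has occurred and
$w_{j+1}$ has not. So the value of $l$ is the one written by $w_j$.

Finally, $\Xi$ is computable from $\omega$, so carrying is arithmetical.
\end{proof}

\subsection{Verified Programs}

Lemma~\ref{lem:strategy} and Theorem~\ref{thm:exact} already give completeness.
The next lemma removes the need for auxiliary state.

\begin{lem}\label{lem:merge}
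For the strategy of Lemma~\ref{lem:strategy}, the one-element monoid is a token system.
\end{lem}
\begin{proof}
We check (M). If $I=\{t\}$, take $\rho=\rho_t$. Otherwise $I=\{t,g\}$. Let $q_t$
and $q_g$ be the current phases of $t$ after $\rho_t$ and of $g$ after $\rho_g$,
regarded as phases of $\Xi$. Let $k$ be the counter of $t$ in $q_t$, let
$\tau=(t,k)$, and let $h$ be the history of $g$ in $q_g$. By assumption,
$\kw{tk}(h)\tau$ is a prefix of $\omega(g)$. We show that one step of $\Xi$ ends
both phases.

Suppose that $q_g$ never ends. If $q_t$ ends, it does so by taking $g$ with stamp
$\tau$. That take ends an earlier phase of $g$, so $\tau$ occurs in
$\kw{tk}(h)$. This is impossible, since $\omega(g)$ has no repetitions. If $q_t$
never ends either, then from some point on $t$ is enabled and never moves. This
contradicts fairness.

So some step $e$ ends $q_g$. It is allowed by $\omega$, so its stamp is $\tau$.
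Thus $e$ is a take by $t$ at counter value $k$. Counters never decrease, and every
take increments them. So $e$ cannot precede $q_t$, where the counter is still
$k$. Nor can it follow the step that ends $q_t$, since that step is itself a take.
Hence $e$ ends $q_t$.

Let $\rho$ be the prefix of $\Xi$ before $e$. Both phases are current after
$\rho$, and by Lemma~\ref{lem:strategy} the cells agree. The conditions on tokens
are vacuous.
\end{proof}

\begin{thm}[Soundness and Completeness]\label{thm:main}
A program is verified under full prophecy if and only if it is safe. For a safe
program, the derivations can be chosen to use no auxiliary state and only
elementary assertions. Their side conditions are then true sentences of
first-order arithmetic.
\end{thm}
\begin{proof}
Verified programs are safe by Corollary~\ref{cor:sound}. For a safe program,
Lemmas~\ref{lem:strategy} and~\ref{lem:merge} supply the hypotheses of
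Lemma~\ref{lem:derive}, uniformly in $\omega$.
\end{proof}

\subsection{Example of Reasoning with Prophecy}

For $P_1$, there is a much shorter specification than the general one. Let
$\tau_0$ be the stamp of the main thread's first $\jv{lock}$. The invariant of
$\kw{mon}(w)$ with history $h$ is $\PT(w.\jv{taken},1,b)$, where $b$ says whether
$h$ contains a stamp other than $\tau_0$. Let $\tau_1$ be the first stamp in
$\omega(\kw{mon}(w))$ that differs from $\tau_0$. At the fork, the main thread
passes the permission for \texttt{data} to $w$ if $\tau_1$ exists and belongs to
$w$. Otherwise it keeps the permission.

A thread that reads \texttt{false} in \texttt{claim} has received a history with
no stamp other than $\tau_0$. The fact about $\omega$ that it received on entry
then shows that its own stamp is $\tau_1$. So it holds the permission that it needs.

\section{Related Work}\label{sec:related}

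The closest work is~\cite{AHHH}, which proves soundness only. Our rules descend
from theirs, and through them from O'Hearn's~\cite{OHearn}. Owicki~\cite{Owicki}
proved completeness with auxiliary variables for programs without a heap, and de
Boer~\cite{deBoer} gave a complete system for multithreaded Java based on
interference freedom tests. Neither has permissions that must be delivered to the
accessing thread. Theorem~\ref{thm:lower} shows that this requirement makes the
analogue of Owicki's theorem fail.

Hostert, Zhang, Liu, Gregersen, Jung and Tassarotti~\cite{Hostert} prove
completeness for Iris-based logics. They cover languages and properties that we
do not, but their logics have the shared invariants of Iris~\cite{Iris}. Such an
invariant, or an escrow as in GPS~\cite{GPS}, can hold the permission for
\texttt{data} in $P_1$ until the winner claims it. Theorem~\ref{thm:main} obtains
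completeness without any such device, and Theorem~\ref{thm:exact} identifies
exactly which programs need more than auxiliary state. We are not aware of earlier
results of either kind.

Prophecy variables are due to Abadi and Lamport~\cite{AL}, who used them with
history variables to obtain completeness of refinement mappings. Jung et
al.~\cite{Proph} brought them into separation logic. Zhang, Gregersen and
Tassarotti~\cite{ZGT} predict a whole trace of calls and returns in order to prove
that logical atomicity is complete for linearizability. We use prophecy in a
similar spirit, but to route permissions in a proof of plain safety.

Several ingredients of our proofs are known. Auxiliary state in a partial
commutative monoid, and its frame-preserving updates, come from~\cite{LN,Iris}.
The meaning given to triples follows~\cite{Vafeiadis,Iris}, and the
triples~\eqref{eq:mgf} are most general formulas in the sense of
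Gorelick~\cite{Gorelick}. Hayman and Winskel~\cite{HW} model ownership with Petri
nets, as our holders and phases implicitly do. Melli\`es and
Stefanesco~\cite{MS} interpret proofs as strategies that divide the state.
Lemma~\ref{lem:order} is a form of the equivalence between two definitions of data
race~\cite{BA}, and Lemma~\ref{lem:embed} is Keller's confluence
argument~\cite{Keller}. That the order of synchronizations determines a race-free
execution also underlies record/replay tools~\cite{RecPlay}.

\section{Conclusion}\label{sec:concl}

Passing permissions only at synchronization points is enough to verify every safe
program with dynamic threads, multiple joins, reentrant monitors and wait/notify,
provided that the proof may refer to the future order of synchronizations. Without
that knowledge, the method proves exactly the safe programs that have a permission
strategy, and no choice of auxiliary state enlarges this class.

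These results concern safety of whole programs under interleaving semantics. They
do not address deadlock freedom or termination. The general specifications encode
the program's executions, so they show that a proof exists without showing that a
short one does. It would be useful to find small prophecy schemes that suffice for
common synchronization patterns. Theorem~\ref{thm:exact} reduces this question to
the existence of permission strategies.

\begin{thebibliography}{99}\small
\bibitem{AL} M.~Abadi and L.~Lamport. The existence of refinement mappings.
  \emph{Theoretical Computer Science} 82(2), 1991.
\bibitem{AHHH} A.~Amighi, C.~Haack, M.~Huisman and C.~Hurlin. Permission-based
  separation logic for multithreaded Java programs. \emph{Logical Methods in
  Computer Science} 11(1:2), 2015. arXiv:1411.0851.
\bibitem{BA} H.-J.~Boehm and S.~Adve. Foundations of the C++ concurrency memory
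  model. \emph{PLDI}, 2008.
\bibitem{deBoer} F.~de Boer. A sound and complete shared-variable concurrency
  model for multi-threaded Java programs. \emph{FMOODS}, 2007.
\bibitem{Boyland} J.~Boyland. Checking interference with fractional permissions.
  \emph{SAS}, 2003.
\bibitem{Brookes} S.~Brookes. A semantics for concurrent separation logic.
  \emph{Theoretical Computer Science} 375, 2007.
\bibitem{Cook} S.~Cook. Soundness and completeness of an axiom system for program
  verification. \emph{SIAM Journal on Computing} 7(1), 1978.
\bibitem{Gorelick} G.~Gorelick. A complete axiomatic system for proving
  assertions about recursive and non-recursive programs. Technical report,
  University of Toronto, 1975.
\bibitem{HW} J.~Hayman and G.~Winskel. Independence and concurrent separation
  logic. \emph{Logical Methods in Computer Science} 4(1:6), 2008.
\bibitem{Hostert} J.~Hostert, Z.~Zhang, P.~Liu, S.~O.~Gregersen, R.~Jung and
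  J.~Tassarotti. Completeness of Iris-based program logics. \emph{ICFP}, 2026.
\bibitem{Proph} R.~Jung, R.~Lepigre, G.~Parthasarathy, M.~Rapoport, A.~Timany,
  D.~Dreyer and B.~Jacobs. The future is ours: prophecy variables in separation
  logic. \emph{POPL}, 2020.
\bibitem{Iris} R.~Jung, D.~Swasey, F.~Sieczkowski, K.~Svendsen, A.~Turon,
  L.~Birkedal and D.~Dreyer. Iris: monoids and invariants as an orthogonal basis
  for concurrent reasoning. \emph{POPL}, 2015.
\bibitem{Keller} R.~Keller. A fundamental theorem of asynchronous parallel
  computation. In \emph{Parallel Processing}, LNCS 24, 1975.
\bibitem{LN} R.~Ley-Wild and A.~Nanevski. Subjective auxiliary state for
  coarse-grained concurrency. \emph{POPL}, 2013.
\bibitem{MS} P.-A.~Melli\`es and L.~Stefanesco. A game semantics of concurrent
  separation logic. \emph{MFPS}, 2017. arXiv:1710.02332.
\bibitem{OHearn} P.~O'Hearn. Resources, concurrency and local reasoning.
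  \emph{Theoretical Computer Science} 375, 2007.
\bibitem{Owicki} S.~Owicki. \emph{Axiomatic Proof Techniques for Parallel
  Programs}. PhD thesis, Cornell University, 1975.
\bibitem{RecPlay} M.~Ronsse and K.~De Bosschere. RecPlay: a fully integrated
  practical record/replay system. \emph{ACM Transactions on Computer Systems}
  17(2), 1999.
\bibitem{GPS} A.~Turon, V.~Vafeiadis and D.~Dreyer. GPS: navigating weak memory
  with ghosts, protocols, and separation. \emph{OOPSLA}, 2014.
\bibitem{Vafeiadis} V.~Vafeiadis. Concurrent separation logic and operational
  semantics. \emph{MFPS}, 2011.
\bibitem{ZGT} Z.~Zhang, S.~O.~Gregersen and J.~Tassarotti. Completeness of logical
  atomicity for linearizability in concurrent separation logic. arXiv:2607.11435, 2026.
\end{thebibliography}

\end{document}
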